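\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bcA}{{\bar{\mathcal{A}}}}
\newcommand{\hX}{{\widehat{X}}}
\newcommand{\hY}{{\widehat{Y}}}
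\newcommand{\tY}{{\widetilde{Y}}}
\newcommand{\tS}{{\widetilde{S}}}
\newcommand{\oY}{{\overline{Y}}}
\newcommand{\hcX}{{\widehat{\mathcal{X}}}}
\newcommand{\hcY}{{\widehat{\mathcal{Y}}}}
\newcommand{\tcY}{{\widetilde{\mathcal{Y}}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\Dp}{\mathbf{D}^{\mathrm{perf}}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cExt}{\mathcal{E}\!\mathit{xt}}
\newcommand{\cHom}{\mathcal{H}\!\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sing}{Sing}

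\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\newenvironment{renumerate}{\begin{enumerate}[label={\textup{(\roman*)}}]}{\end{enumerate}}
\newenvironment{alenumerate}{\begin{enumerate}[label={\textup{(\alph*)}}]}{\end{enumerate}}

\title{Derived categories of Fano threefolds and versal deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuznetsov and Shinder deformed the residual category of a smooth del Pezzo threefold of degree $2\le d\le 5$, and a resolution of the residual category of a $1$-nodal one of degree $d=1$, to residual categories of prime Fano threefolds of genus $2d+2$. We prove the converse: every smooth and proper deformation of these categories is, \'etale locally on the base, induced by a family of prime Fano threefolds. We prove both directions for del Pezzo threefolds with any number of nodes (at least one if $d=1$). It follows that the categories in the Kuznetsov--Shinder theorem form an open locus in every smooth and proper family of categories, and that for $d\le 2$ the del Pezzo categories are cut out in it by one equation. For this we show that in degree~$1$ the two kinds of categories are never equivalent. We also show that, in every degree, this open locus need not be closed.
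\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Residual categories of Fano threefolds}

We consider two series of Fano threefolds, which are allowed to be nodal:
\begin{itemize}
\item \emph{del Pezzo threefolds} $Y$ of degree $d\in\{1,2,3,4,5\}$, for which $\Pic(Y)=\ZZ H$, $-K_Y=2H$, and $H^3=d$;
\item \emph{prime Fano threefolds} $X$ of genus $2d+2$, for which $\Pic(X)=\ZZ K_X$ and $(-K_X)^3=4d+2$.
\end{itemize}
A {\sf Mukai bundle} on $X$ is an exceptional acyclic vector bundle $\cU$ of rank $2$ with $\det\cU\cong\omega_X$.\footnote{The definition in~\cite{KS} also requires stability. This is automatic if $X$ is smooth, and it is proved in~\cite[Lemma~2.12]{KS} for the $1$-nodal threefolds constructed there. For other nodal threefolds we neither claim nor use it.} Let $\hY\to Y$ and $\hX\to X$ be small resolutions. They always exist as smooth proper algebraic spaces, and they are isomorphisms if there are no nodes. The {\sf residual categories} are defined by the semiorthogonal decompositions
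\begin{equation*}
\Db(\hY)=\langle\cB_\hY,\cO,\cO(H)\rangle
\qquad\text{and}\qquad
\Db(\hX)=\langle\cA_\hX,\cO,\cU^\vee\rangle .
\end{equation*}

Kuznetsov conjectured that smooth threefolds of the two series have the same residual categories, and proved this for $d\ge3$, see~\cite{K09}. For $d=2$ the conjecture is false: $\cA_X$ and $\cB_Y$ are never equivalent, by Zhang~\cite{Zh} and Bayer--Perry~\cite{BP}. The latter authors found a deformation from one kind of category to the other for special quartic double solids. Kuznetsov and Shinder then treated all degrees at once. Their main result~\cite[Theorem~1.4]{KS} says that if $Y$ is smooth with $d\ge2$, or $1$-nodal with $d=1$, then $\cB_\hY$ is the central fiber of a smooth and proper family of categories over a curve whose other fibers are the categories $\cA_X$ of smooth prime Fano threefolds. The family comes from a smoothing of a $1$-nodal prime Fano threefold. Other $1$-nodal degenerations were later studied in~\cite{K25}.

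This theorem exhibits some deformations of $\cB_\hY$. It leaves open whether there are any others, and whether smoothing the node moves the category to first order. We answer both questions, and we remove the restriction on the number of nodes.

\subsection{The versal family}

By a {\sf family of categories} over a scheme $T$ we always mean a smooth and proper $T$-linear category. A family $\cC$ has a Kodaira--Spencer map $\kappa_\cC\colon\Theta_{T,t}\to\HH^2(\cC_t)$ on the tangent space at each point $t$, see Appendix~\ref{sec:app}. Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $Y$ be a nodal del Pezzo threefold of degree $d$, singular if $d=1$, and let $\hY\to Y$ be a small resolution. Set $m=|\Sing(Y)|$ if $d\ge2$ and $m=|\Sing(Y)|-1$ if $d=1$. There are a smooth pointed variety $(B,o)$, a smooth divisor $D\subset B$ through $o$, a family $\cX\to B$ of nodal prime Fano threefolds of genus $2d+2$ with Mukai bundles, and a family of categories $\bcA$ over $B$ with the following properties.
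\begin{alenumerate}
\item\label{it:open}
For $b\notin D$ the fiber $\cX_b$ has $m$ nodes, and $\bcA_b\simeq\cA_{\hcX_b}$ for a small resolution $\hcX_b\to\cX_b$.
\item\label{it:closed}
For $b\in D$ the fiber $\cX_b$ has $m+1$ nodes. Moreover, $\bcA_D\simeq\cB_\hcY$, where $\hcY\to D$ is a simultaneous small resolution of an equisingular deformation of $Y$, and $\hcY_o=\hY$.
\item\label{it:versal}
Let $\cC$ be any family of categories over a pointed scheme $(T,t)$. Any equivalence $\cC_t\simeq\cB_\hY$ extends to an equivalence
\begin{equation*}
\cC_{T'}\simeq h^*\bcA
\end{equation*}
for some \'etale neighborhood $(T',t')$ of $t$ and some morphism $h\colon(T',t')\to(B,o)$.
\item\label{it:ks}
The map $\kappa_\bcA\colon\Theta_{B,o}\to\HH^2(\cB_\hY)$ is surjective. The subspace $\kappa_\bcA(\Theta_{D,o})$ is a hyperplane if $d\le2$, and the whole space if $d\ge3$.
\end{alenumerate}
\end{theorem}

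The theorem of Kuznetsov and Shinder is recovered from parts~\ref{it:open} and~\ref{it:closed} by taking $m=0$ and restricting to a curve transverse to $D$. (For $m=0$, a version over a higher-dimensional base is stated at the end of~\cite[\S5]{KS}, with the details omitted.) Parts~\ref{it:versal} and~\ref{it:ks} are the main point, and for $d\le2$ they are new already when $m=0$. In~\ref{it:versal} the scheme $T$ may be singular or nonreduced, and $\cC$ is not assumed to come from geometry.

Smooth threefolds of degree $1$ have to be excluded, as in~\cite{KS}: they have $h^{1,2}=21$, whereas threefolds of genus $4$ have $h^{1,2}\le20$.

The theorem also decides when the deformation can be chosen constant. For smooth $Y$ the existence part of the next statement was announced without proof in~\cite[Remark~1.5]{KS}.

\begin{corollary}
\label{cor:isotrivial}
There is a morphism from a smooth pointed curve to $(B,o)$, transverse to $D$, along which $\bcA$ is constant, if and only if $d\ge3$. In particular, if $d\ge3$ and $Y$ has $m$ nodes, then $\cB_\hY\simeq\cA_\hX$ for a prime Fano threefold $X$ of genus $2d+2$ with $m$ nodes.
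\end{corollary}

\subsection{The image of the categorical period map}

Now let $m=0$, which is the setting of~\cite{KS}. In degree $1$ the Hochschild homology of $\cB_\hY$ agrees with that of $\cA_X$, so one may ask whether the original conjecture holds once $Y$ is given a node. It does not.

\begin{theorem}
\label{thm:never}
Let $Y$ be a $1$-nodal del Pezzo threefold of degree $1$, and let $X$ be a smooth prime Fano threefold of genus $4$ with a Mukai bundle. Then $\cB_\hY\not\simeq\cA_X$.
\end{theorem}

We say that a category is {\sf of type $\mathsf{Y}_d$} if it is equivalent to $\cB_\hY$ for some $Y$ of degree $d$ with $m=0$. We say that it is {\sf of type $\mathsf{X}_{2d+2}$} if it is equivalent to $\cA_X$ for some smooth $X$ of genus $2d+2$. Together these categories make up the image of the extended categorical period map proposed in~\cite[\S1.7]{KS}.

\begin{theorem}
\label{thm:image}
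Let $\cC$ be a family of categories over a scheme $T$, and let $T_d\subset T$ be the set of points where the fiber is of type $\mathsf{X}_{2d+2}$ or $\mathsf{Y}_d$.
\begin{renumerate}
\item\label{it:im-open}
The set $T_d$ is open. \'Etale locally on $T_d$, the family $\cC$ is induced by a family of smooth or $1$-nodal prime Fano threefolds of genus $2d+2$.
\item\label{it:im-div}
If $d\le2$, the fibers of type $\mathsf{Y}_d$ occur exactly where these threefolds are singular. In particular, they form a closed subset of $T_d$, \'etale locally given by one equation.
\item\label{it:im-closed}
For every $d$ there is a family $\cC$ over $T=\mathbb{A}^1$ with $T_d=\mathbb{A}^1\setminus\{0\}$.
\end{renumerate}
\end{theorem}

The strongest converse one could hope for is that every category deformation equivalent to $\cB_\hY$ is of one of the two types. Part~\ref{it:im-open} proves this for small deformations, and part~\ref{it:im-closed} shows that it is false in general. The limits in~\ref{it:im-closed} have $\HH^0\ne\kk$. We do not classify limits that satisfy further conditions, such as $\HH^0=\kk$.

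\subsection{A sketch of the proof}

The construction of $\cX$ and $\bcA$ follows the bridge of~\cite{KS} and the absorption of singularities of~\cite{KSa}. We apply them at one node and keep the remaining nodes resolved.

Part~\ref{it:versal} of Theorem~\ref{thm:main} follows from part~\ref{it:ks} by deforming an equivalence. Arguments of this kind go back to Anel and To\"en~\cite{AT}. A close statement for components in two smooth projective families is due to Lin and Zhang~\cite[Theorem~2.2]{LZ26}.

For part~\ref{it:ks} we first show that deformations of $\hY$ account for all of $\HH^2(\cB_\hY)$ if $d\ge3$, and for a subspace of codimension at most $1$ if $d\le2$. This is a computation in the style of Kuznetsov's normal Hochschild cohomology~\cite{K09b,K15}; for smooth Fano threefolds the same map was studied in~\cite{JLLZb}.

The main difficulty is to prove that smoothing the node supplies the missing direction. For this we enlarge $\bcA$ by one exceptional object to a family of categories $\cR$. We show that, outside codimension $2$, the threefold $\cX_o$ is \'etale over the moduli space of objects of $\cR_o$. Hence $\cR$ detects every first-order deformation of $\cX_o$, including the smoothing. The deformations lost on passing from $\cR$ to $\bcA$ come from deformations of a single gluing object, and a dimension count finishes the proof. For smooth Fano threefolds, gluing objects and projections of points were used to study the categorical period map in~\cite{JLLZa,JLZ}.

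To prove Theorem~\ref{thm:never} we compare the actions of $\HH^2$ on Hochschild homology, as Lin and Zhang did for $d=2$ in~\cite{LZ23}. In place of their matrix factorizations we use the smoothing direction and an involution.

\subsubsection*{Structure of the paper}
Sections~\ref{sec:bridge} and~\ref{sec:family} construct the central fiber and the family. Section~\ref{sec:hh} bounds Hochschild cohomology, and Section~\ref{sec:versal} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:isotrivial}. Theorems~\ref{thm:never} and~\ref{thm:image} are proved in Section~\ref{sec:image}. Appendix~\ref{sec:app} contains the deformation theory that we need and is independent of the rest.

\subsubsection*{Conventions}
The ground field $\kk$ is algebraically closed of characteristic zero. Schemes are of finite type over $\kk$ and points are closed. A nodal variety may be smooth. Categories and equivalences are enhanced, in the sense of~\cite{Pe}, and functors are derived. Mutations are denoted by $\bL$ and $\bR$, and tangent sheaves by $\Theta$. To {\sf shrink} a pointed scheme is to replace it by a connected affine \'etale neighborhood of the marked point.

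\section{The nodal bridge}
\label{sec:bridge}

This section adapts the constructions of~\cite[\S\S2--3]{KS} to any number of nodes. According to its degree, $Y$ is a sextic in $\PP(1,1,1,2,3)$, a quartic in $\PP(1,1,1,1,2)$, a cubic in $\PP^4$, an intersection of two quadrics in $\PP^5$, or a linear section of $\Gr(2,5)$, see~\cite[Theorem~1.2]{KPr}. A general member of $|H|$ is a smooth del Pezzo surface of degree $d$, and it avoids the nodes.

\begin{setup}
\label{setup}
Let $\hY\to Y$ be as in Theorem~\ref{thm:main}. We choose a smooth rational curve $C\subset\hY$ with $H\cdot C=d-1$ as follows.
\begin{alenumerate}
\item If $d\ge2$, we take a smooth surface $S\in|H|$, a line $L\subset S$, and a general curve $C\in|-K_S-L|$. It is a smooth rational curve with $C^2=d-3$.
\item If $d=1$, we take the exceptional curve of $\hY\to Y$ over a node $y_0$.
\end{alenumerate}
Let $\sigma\colon\tY\to\hY$ be the blowup of $C$, let $E$ be its exceptional divisor, and let $F$ be the class of a fiber of $E\to C$. Set
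\begin{equation*}
N\coloneqq H-E,\qquad\text{so that}\qquad -K_\tY=H+N .
\end{equation*}
Let $\oY\coloneqq\Bl_C(Y)$ if $d\ge2$ and $\oY\coloneqq\Bl_{y_0}(Y)$ if $d=1$. This is a projective threefold with $m$ nodes, none of them on $E$, and $\tY$ is its small resolution.
\end{setup}

The normal bundle $\cN_C$ of $C$ in $\hY$ is an extension of $\cO_C(d-1)$ by $\cO_C(d-3)$ if $d\ge2$, and it is $\cO_C(-1)^{\oplus2}$ if $d=1$. Hence in all cases
\begin{equation}
\label{eq:normal}
\deg\cN_C=2d-4,\qquad h^0(\cN_C)=2d-2,\qquad h^1(\cN_C)=0 .
\end{equation}

\begin{lemma}
\label{lem:pencil}
We have $\rH^\bullet(\tY,\cO(N))=\kk^2$. The base scheme of the pencil $|N|$ is a smooth rational curve $L$, lying over the smooth locus of $\oY$, with $H\cdot L=1$, $N\cdot L=-1$, and normal bundle $\cO_L(-1)^{\oplus2}$. If $d\le2$, all members of the pencil are reduced.
\end{lemma}

\begin{proof}
We first find a smooth rational surface $\tS\in|N|$ such that $N\vert_\tS$ is the class of a $(-1)$-curve $L$ with $H\cdot L=1$. For $d\ge2$ we take the strict transform of $S$.

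Let $d=1$. The node $y_0$ is not the base point of $|H|$, so the members of $|H|$ through $y_0$ form a pencil. Its base scheme $\Gamma$ is a Weierstrass cubic of $H$-degree $1$, so it is integral and has at most one singular point. As a complete intersection in $Y$, the curve $\Gamma$ is singular at every node of $Y$ that it contains. Thus $y_0$ is the only such node, and a general member $S$ of the pencil is smooth outside $y_0$. A general plane through a given line of $\PP^3$ is transverse to a smooth quadric, provided the line is not contained in the quadric. This applies to the projectivized tangent cone at $y_0$, because $\Gamma$ has multiplicity $2$ there. So $S$ has an ordinary double point at $y_0$. Its strict transform $\tS\in|N|$ is a weak del Pezzo surface with the $(-2)$-curve $E\cap\tS$, and the pullback of $\Gamma\sim-K_S$ is $L+(E\cap\tS)$, where $L$ is the strict transform of $\Gamma$. Therefore $L\sim N\vert_\tS$ and $L^2=K_\tS\cdot L=-1$.

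In both cases the sequence $0\to\cO\to\cO(N)\to\cO_\tS(L)\to0$ computes the cohomology of $\cO(N)$ and shows that $L$ is the complete intersection of two members of $|N|$. So its normal bundle is $\cO(N)\vert_L^{\oplus2}$.

Every member of $|N|$ is smooth along $L$, and $E\cdot L=2$. Hence $E$ is never a multiple component. If $d\le2$, then $Y$ is a double cover $w^2=f$, and $f$ is not divisible by a linear form since the singularities of $Y$ are isolated. So all members of $|H|$ are reduced, and the same follows for $|N|$.
\end{proof}

The Koszul complex of the pencil is the exact sequence
\begin{equation}
\label{eq:koszul}
0\to\cO(-N)\to\cO^{\oplus2}\to\cO(N)\to\cO_L(-1)\to0 .
\end{equation}

\begin{proposition}
\label{prop:bridge}
The anticanonical model of $\oY$ is a prime Fano threefold $X$ of genus $2d+2$ with $m+1$ nodes. The morphism $\oY\to X$ contracts $L$ to a node $x_0$ and is an isomorphism elsewhere.
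\end{proposition}

\begin{proof}
An irreducible curve $\Gamma\ne L$ on $\oY$ has $H\cdot\Gamma\ge0$ and $N\cdot\Gamma\ge0$. If $H\cdot\Gamma=0$, then $N\cdot\Gamma=-E\cdot\Gamma>0$. So $H+N$ is nef, and $L$ is the only curve on which it is trivial. Moreover,
\begin{equation*}
(H+N)^3=d+3d+3-1=4d+2 .
\end{equation*}
The base point free theorem gives the contraction, and the image of $L$ is a node by Lemma~\ref{lem:pencil}.

We have $\Pic(\oY)=\ZZ H\oplus\ZZ E$. This is clear for $d\ge2$. For $d=1$ it holds if $Y$ is $1$-nodal, because then $Y$ is factorial~\cite[Remark~2.4]{KS}. In general we smooth all nodes except $y_0$, which is possible by~\eqref{eq:namikawa} below, and use that the Picard group of the blowup is locally constant~\cite[Proposition~A.7]{KS}. The classes of degree zero on $L$ are the multiples of $H+N$, so $\Pic(X)=\ZZ K_X$.
\end{proof}

Let $x_1,\dots,x_m$ be the other nodes of $X$. The small resolution $\tY\to X$ factors as
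\begin{equation*}
\tY\xrightarrow{\ \pi\ }\hX\longrightarrow X,
\end{equation*}
where $\pi$ contracts only $L$. Thus the algebraic space $\hX$ has a single node $x_0$.

\begin{lemma}
\label{lem:sod}
The functor $\pi^*$ identifies $\Dp(\hX)$ with ${}^\perp\cO_L(-1)\subset\Db(\tY)$. There is a Mukai bundle $\cU$ on $X$ whose pullback fits into a semiorthogonal decomposition
\begin{equation}
\label{eq:sod}
\Db(\tY)=\langle\cO(-N),\sigma^*\cB_\hY,\cO,\cO(N),\cU^\vee\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The functor $\pi^*$ is fully faithful, and its image lies in ${}^\perp\cO_L(-1)$. The reverse inclusion can be checked over the completion at $x_0$. There $\cO\oplus\cO(H)$ is a tilting bundle whose endomorphism ring has finite global dimension, and the simple modules corresponding to its summands are $\cO_L$ and $\cO_L(-1)[1]$, see~\cite[\S3]{VdB}. So the minimal projective resolution of an object of ${}^\perp\cO_L(-1)$ is a bounded complex of trivial bundles, as required.

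The blowup formula (see~\cite{BS} for algebraic spaces) gives
\begin{equation}
\label{eq:blowup}
\Db(\tY)=\langle\sigma^*\cB_\hY,\cO,\cO(H),\cO_E(H),\cO_E(H+F)\rangle .
\end{equation}
As in~\cite[Proposition~3.3]{KS}, we mutate the last two objects through $\cO(H)$. Up to shift they become $\cO(N)$ and the vector bundle
\begin{equation*}
\cU^\vee\coloneqq\Ker\big(\cO(H)^{\oplus2}\twoheadrightarrow\cO_E(H+F)\big),
\end{equation*}
which has rank $2$ and determinant $\cO(H+N)$. Moving $\cO(H)$ to the far left, we obtain~\eqref{eq:sod}.

By~\eqref{eq:koszul} and~\eqref{eq:sod} we have $\cU^\vee\in{}^\perp\cO_L(-1)$, so $\cU$ descends to $\hX$. Away from $E$ it is isomorphic to $\cO(-H)^{\oplus2}$, so it descends to $X$. It is exceptional and acyclic by~\eqref{eq:sod}.
\end{proof}

\begin{remark}
If $d=1$ and $m=0$, then~\eqref{eq:blowup} shows that $\cB_\hY$ is the categorical resolution of $\cB_Y$ defined in~\cite[Lemma~3.1]{KS}.
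\end{remark}

\section{A family of categories}
\label{sec:family}

Here we construct the family in Theorem~\ref{thm:main} and prove parts~\ref{it:open} and~\ref{it:closed}. We use the following result of Namikawa~\cite[Propositions~3 and~4]{Na}: deformations of a nodal Fano threefold $Z$ are unobstructed, and the sequence
\begin{equation}
\label{eq:namikawa}
0\to\rH^1(Z,\Theta_Z)\to\Ext^1(\Omega_Z,\cO_Z)\to\bigoplus_{z\in\Sing(Z)}\cExt^1(\Omega_Z,\cO_Z)_z\to0
\end{equation}
is exact. Each summand on the right has dimension one.

Take an algebraic miniversal deformation of $X$. After shrinking, its base has functions $u_0,\dots,u_m$ with independent differentials such that, \'etale locally at $x_i$, the family is given by the equation $\det A=u_i$ in the entries of a $2\times2$ matrix $A$. Set
\begin{equation*}
B\coloneqq\{u_1=\dots=u_m=0\},\qquad D\coloneqq B\cap\{u_0=0\},
\end{equation*}
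and let $\cX\to B$ be the restricted family. Its fibers have the numbers of nodes stated in Theorem~\ref{thm:main}, and they are prime Fano threefolds by~\cite[Corollary~A.8]{KS}. From now on we shrink $B$ whenever necessary. Since $\cU$ is exceptional, it extends to a family of Mukai bundles on $\cX$.

The nodes $x_1,\dots,x_m$ extend to sections over $B$, and $x_0$ extends to a section $\Sigma$ over $D$. A small resolution along such a section is given by a ruling of the projectivized tangent cones. Therefore $\hX\to X$ and $\pi$ extend to morphisms
\begin{equation*}
\hcX\to\cX\qquad\text{and}\qquad\pi\colon\tcY\to\hcX_D .
\end{equation*}
The space $\hcX$ is smooth over $\kk$, and $g\colon\tcY\to D$ is smooth and proper. The derived pushforward of the tangent sheaf along a small resolution of nodes is the tangent sheaf. So the Kodaira--Spencer map of $g$ is an isomorphism
\begin{equation}
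\label{eq:td}
\Theta_{D,o}=\rH^1(X,\Theta_X)\cong\rH^1(\tY,\Theta_\tY).
\end{equation}
Also, $\sigma_*\Theta_\tY$ is the kernel of $\Theta_\hY\to\cN_C$, which by~\eqref{eq:normal} gives an exact sequence
\begin{equation}
\label{eq:tangent}
\rH^0(\hY,\Theta_\hY)\to\rH^0(C,\cN_C)\to\rH^1(\tY,\Theta_\tY)\to\rH^1(\hY,\Theta_\hY)\to0 .
\end{equation}

\begin{lemma}
\label{lem:blowdown}
The morphism $\sigma$ extends to a blowup $\sigma\colon\tcY\to\hcY$ over $D$, where $\hcY$ is a simultaneous small resolution of an equisingular deformation of $Y$. The Kodaira--Spencer map $\Theta_{D,o}\to\rH^1(\hY,\Theta_\hY)$ is surjective.
\end{lemma}

\begin{proof}
Applying~\eqref{eq:namikawa} to $Y$, we obtain an equisingular deformation with a simultaneous small resolution, over a smooth base with tangent space $\rH^1(\hY,\Theta_\hY)$. By~\eqref{eq:normal} the relative Hilbert space of curves is smooth over this base at $[C]$. Blowing up the universal curve, we get a deformation of $\tY$ over a smooth base, and its Kodaira--Spencer map is surjective by~\eqref{eq:tangent}. This deformation is therefore versal, so $\tcY$ is induced from it after shrinking. The last claim follows from~\eqref{eq:td} and~\eqref{eq:tangent}.
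\end{proof}

The classes $H$ and $N$ extend to $\tcY$, and $\cB_\hcY\subset\Dp(\hcY)$ denotes the relative residual category. Consider the admissible subcategory
\begin{equation*}
\cE\coloneqq\langle\cO(-N),\cO,\cO(N)\rangle\subset\Db(\tY).
\end{equation*}

\begin{proposition}
\label{prop:family}
Let $j\colon\tcY\to\hcX$ be the natural morphism and let $\cM\coloneqq j_*\cO(-N)$. There are $B$-linear semiorthogonal decompositions
\begin{equation}
\label{eq:family}
\Dp(\hcX)=\langle\cM,\bcA,\cO,\cU^\vee\rangle=\langle\cM,\cO,\cR\rangle,
\qquad
\cR=\langle\bR_\cO(\bcA),\cU^\vee\rangle,
\end{equation}
where each object stands for the $B$-linear subcategory it generates, and $\langle\cM\rangle\simeq\Dp(D)$. The categories $\bcA$ and $\cR$ are smooth and proper over $B$. Moreover,
\begin{renumerate}
\item\label{it:fam-central}
$\pi^*\cR_o={}^\perp\cE$, and the functor $\bL_\cO\circ\bL_{\cO(N)}\circ\pi^*$ takes $\bR_\cO(\bcA_o)$ to $\sigma^*\cB_\hY$\textup;
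\item\label{it:fam-fibers}
$\bcA_b=\cA_{\hcX_b}$ for $b\notin D$, and $\bcA_D\simeq\cB_\hcY$.
\end{renumerate}
\end{proposition}

\begin{proof}
{\bf Step 1.}
We compute the endomorphisms of $\cM$. \'Etale locally along $\Sigma$, the space $\tcY$ is the product of $D$ with the total space of $\cO_{\PP^1}(-1)^{\oplus2}$, and $\cO(-N)\cong\cO(1)$. After a possible transposition, the matrix $A$ factors on $\tcY$ as $\cO^{\oplus2}\to\cO(-1)\to\cO^{\oplus2}$, and $\cM$ is the cokernel of the injective map $A\colon\cO_\hcX^{\oplus2}\to\cO_\hcX^{\oplus2}$. Hence $\mathrm{R}\cHom(\cM,\cM)$ is the two-term complex obtained by pushing forward the composition
\begin{equation*}
\cO(1)^{\oplus2}\twoheadrightarrow\cO(2)\hookrightarrow\cO(1)^{\oplus2}.
\end{equation*}
The kernel of the first arrow is $\cO$, and the cokernel of the second is the ideal of the zero section. None of these sheaves has higher direct images. So $\cHom(\cM,\cM)=\cO_{\hcX_D}$, and $\cExt^1(\cM,\cM)$ is locally isomorphic to the ideal $\cI_\Sigma\subset\cO_{\hcX_D}$.

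Away from $\Sigma$ the sheaf $\cM$ is a line bundle on the principal divisor $\hcX_D$, so $\cExt^1(\cM,\cM)$ is the trivial line bundle there. Embedding it into its reflexive hull, we get $\cExt^1(\cM,\cM)\cong\cI_\Sigma$ globally. The pushforward of $\cI_\Sigma$ to $D$ vanishes. We conclude that
\begin{equation*}
\Ext^\bullet(\cM,\cM)=\rH^0(D,\cO_D).
\end{equation*}
Since $D$ is affine, this means that the $B$-linear functor
\begin{equation*}
\Phi\colon\Dp(D)\to\Dp(\hcX),\qquad\cF\mapsto j_*(g^*\cF\otimes\cO(-N)),
\end{equation*}
is fully faithful. It has the left adjoint $\Phi^*(\cF)=g_*(j^*\cF\otimes\cO(N)\otimes\omega_g)[3]$. We obtain a decomposition $\Dp(\hcX)=\langle\cM,\cD\rangle$.

{\bf Step 2.}
We identify the fiber $\cD_o={}^\perp(\cM\vert_\hX)$. The derived restriction $\cM\vert_\hX$ is an extension of $P$ by $P[1]$, where $P=\pi_*\cO(-N)$. For a perfect complex $\cF$ the graded space $\Ext^\bullet(\cF,P)$ is bounded, so it vanishes if and only if $\Ext^\bullet(\cF,\cM\vert_\hX)$ does. Now Lemma~\ref{lem:sod} and~\eqref{eq:koszul} give
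\begin{equation}
\label{eq:do}
\pi^*\cD_o={}^\perp\cO(-N)\cap{}^\perp\cO_L(-1)=\langle\cO,{}^\perp\cE\rangle .
\end{equation}
This is an admissible subcategory of $\Db(\tY)$, so $\cD_o$ is smooth and proper.

{\bf Step 3.}
The category $\cD$ is proper over $B$ because $\hcX$ is flat and proper over $B$. Under the embedding of $\cD$-bimodules into the quasi-coherent derived category of $\hcX\times_B\hcX$, see~\cite{BFN}, the diagonal bimodule goes to the kernel $\cP$ of the projection onto $\cD$. So $\cD$ is smooth if and only if $\cP$ is perfect, and the same holds for the fibers.

The kernel of $\Phi\circ\Phi^*$ is the proper pushforward of a shifted line bundle on $\tcY\times_D\tcY$. It is the cone of $\cP\to\cO_\Delta$, so $\cP$ is bounded and coherent. By Step~2 the derived restriction of $\cP$ to the fiber over $o$ is perfect. Hence $\cP$ is perfect near this fiber, and by properness it is perfect everywhere after shrinking $B$.

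{\bf Step 4.}
By~\eqref{eq:sod}, \eqref{eq:do} and semicontinuity, $(\cO,\cU^\vee)$ is a relative exceptional pair in $\cD$. This defines the decompositions~\eqref{eq:family}, and $\bcA$ and $\cR$ are smooth and proper as components of $\cD$. Part~\ref{it:fam-central} follows by comparing~\eqref{eq:do} with~\eqref{eq:sod}.

The first half of~\ref{it:fam-fibers} holds because $\cM$ is supported over $D$. For the second half, compose the functor $\sigma_*\circ\bL_\cO\circ\bL_{\cO(N)}\circ\pi^*\circ\bR_\cO$, where the mutations are relative over $D$, with the projection onto $\cB_\hcY$. The resulting $D$-linear functor $\bcA_D\to\cB_\hcY$ is an equivalence at $o$ by~\ref{it:fam-central}. Hence it is an equivalence near $o$.
\end{proof}

\section{Hochschild cohomology}
\label{sec:hh}

In this section we estimate how many first-order deformations of $\cB_\hY$ do not come from $\hY$. For an admissible subcategory $\cC\subset\Db(Z)$ we denote by $\eta\colon\rH^1(Z,\Theta_Z)\to\HH^2(\cC)$ the composition of the map $\kappa_Z$ from Lemma~\ref{lem:hkr} with restriction.

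\begin{lemma}
\label{lem:hh}
Let $Z$ be a smooth proper algebraic space of dimension $3$ and let $(\cV,\cO_Z)$ be an exceptional pair of vector bundles. Assume that $\cV^\vee$ and $\cV\otimes\omega_Z^{-1}$ have no higher cohomology. Set $\cC=\langle\cV,\cO_Z\rangle^\perp$ and $V=\rH^0(\cV^\vee)$, and consider the multiplication map
\begin{equation*}
\mu\colon V\otimes\rH^0(\cV\otimes\omega_Z^{-1})\to\rH^0(\cV^\vee\otimes\cV\otimes\omega_Z^{-1}).
\end{equation*}
Then $\HH^0(\cC)=\kk$ and there is an exact sequence
\begin{equation}
\label{eq:hh}
\Ker\mu\to\HH^2(Z)\to\HH^2(\cC)\to\Coker\mu .
\end{equation}
If $\cV=\cO(-H)$ and $\omega_Z=\cO(-2H)$, the induced map $\Ker\mu\to\rH^0(\wedge^2\Theta_Z)=\rH^0(\Omega_Z(2H))$ restricts on $\wedge^2V$, up to sign, to the Gauss map $a\wedge b\mapsto a\,db-b\,da$.
\end{lemma}

\begin{proof}
Let $\cK$ be the complex $V\otimes\cO_Z\to\cV^\vee$ placed in degrees $0$ and $1$. The kernel of $\bL_\cO$ is $\cI_\Delta[1]$, and the kernel of the projection $\bL_\cV\circ\bL_\cO$ onto $\cC$ is
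\begin{equation*}
\cP=\Cone(\cK\boxtimes\cV\to\cI_\Delta)[1].
\end{equation*}
By semiorthogonality $\HH^\bullet(\cC)=\Ext^\bullet(\cP,\cP)=\Ext^\bullet(\cO_\Delta,\cP)$, and restriction is induced by the morphisms $\cO_\Delta\to\cI_\Delta[1]\to\cP$. For any $\cG\in\Db(Z\times Z)$, Grothendieck duality gives
\begin{equation*}
\Ext^i(\cO_\Delta,\cG)=\rH^{i-3}(Z,\Delta^*\cG\otimes\omega_Z^{-1}).
\end{equation*}
The morphism $\Delta^*\cI_\Delta\to\cO_Z$ is zero, so $\HH^i(Z)\cong\Ext^{i+1}(\cO_\Delta,\cI_\Delta)$ for $i\le2$. The space $\Ext^i(\cO_\Delta,\cK\boxtimes\cV)$ is zero for $i\le2$, equals $\Ker\mu$ for $i=3$, and equals $\Coker\mu$ for $i=4$. The first two claims now follow from the long exact sequence.

The map to $\rH^0(\wedge^2\Theta_Z)$ is obtained by passing to local $\cExt$ sheaves. So it is induced by the morphism $\cK\otimes\cV\to\Delta^*\cI_\Delta\to\cI_\Delta/\cI_\Delta^2=\Omega_Z$. If $\cV=\cO(-H)$, the element $a\wedge b$ gives the function $a(z)b(z')-b(z)a(z')$ in $\cI_\Delta$, in a local trivialization. Its class in $\Omega_Z$ is $\pm(a\,db-b\,da)$.
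\end{proof}

\begin{proposition}
\label{prop:bound}
The map $\eta\colon\rH^1(\hY,\Theta_\hY)\to\HH^2(\cB_\hY)$ is surjective if $d\ge3$, and its cokernel has dimension at most $1$ if $d\le2$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:hh} with $\cV=\cO(-H)$, so that $\cC$ is the twist of $\cB_\hY$ by $\cO(-H)$. The twist does not affect $\eta$, because $\cO(H)$ extends to any deformation. By the description of $Y$, the map $\mu\colon V\otimes V\to\rH^0(\cO(2H))$ is surjective for $d\ge3$ and has a one-dimensional cokernel for $d\le2$. In view of~\eqref{eq:hh} and Lemma~\ref{lem:hkr}, it remains to prove that the Gauss map $\wedge^2V\to\rH^0(\Omega_\hY(2H))$ is surjective.

Let $d\le4$. The affine cone over $Y$ is a complete intersection which is smooth in codimension $2$, so its module of K\"ahler differentials is reflexive. A section of $\Omega_\hY(2H)$ is therefore represented by a polynomial $1$-form of weight $2$ whose contraction with the Euler field vanishes on the cone. Any such form is $dq+\alpha$, where $q$ is a polynomial of weight $2$ and $\alpha$ comes from $\wedge^2V$. The contraction equals $2q$, so $q$ and $dq$ vanish on the cone.

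Let $d=5$, so that $Y\subset\PP^6$. Take smooth linear sections $\Gamma\subset S\subset Y$ of dimensions $1$ and $2$. The bundle $\Omega_S(H)\cong\Theta_S$ has no sections. As this holds for all smooth $S$, the bundle $\Omega_\hY(H)$ has no sections either. The restriction and conormal sequences then give
\begin{equation*}
h^0(\Omega_\hY(2H))\le h^0(\cO_S(H))+h^0(\cO_\Gamma(H))+h^0(\omega_\Gamma(2H))=6+5+10=\dim\wedge^2V .
\end{equation*}
So it suffices to prove injectivity. Suppose that an element $\sum_{i=1}^ra_i\wedge b_i$ of rank $2r>0$ lies in the kernel; here $r\le3$. Then $\sum da_i\wedge db_i$ vanishes on the cone over $Y$. Hence the linear projection $Y\dashrightarrow\PP^{2r-1}$ given by the $a_i$ and $b_i$ has a nondegenerate image of dimension at most $r-1$. For $r=1$ this is absurd. For $r=3$ it means that $Y$ is a cone, which a nodal quintic threefold in $\PP^6$ is not. For $r=2$ the image is a curve of degree at least $3$, so a hyperplane section of $Y$ contains three general fibers of the projection. Since $d=5$, these fibers are planes. But then $S$ is covered by lines, which is false.
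\end{proof}

\section{Versality}
\label{sec:versal}

We now show that for $d\le2$ the smoothing of $x_0$ gives the one deformation allowed by Proposition~\ref{prop:bound}. We keep the notation of Section~\ref{sec:family}. Let $X^\circ\subset X\setminus\Sing(X)$ be the open set where the map to $\PP^1$ given by the pencil $|N|$ is smooth. We also view $X^\circ$ as a subset of $\tY\setminus L$.

\begin{lemma}
\label{lem:points}
Let $x\in X^\circ$ and let $\cG_x$ be the image of $\cO_x$ under the right adjoint of the embedding ${}^\perp\cE\to\Db(\tY)$. Then the map $\Ext^i(\cO_x,\cO_x)\to\Ext^i(\cG_x,\cG_x)$ is bijective for $i\le1$.
\end{lemma}

\begin{proof}
Dualization preserves $\cE$, exchanges its two orthogonals, and takes $\cO_x$ to $\cO_x[-3]$. So we may replace $\cG_x$ by $\bL_\cE(\cO_x)$. We have to show that
\begin{equation*}
\Ext^i(\cO_x,\cO_x)\to\Ext^i(\cO_x,\bL_\cE(\cO_x))
\end{equation*}
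is bijective for $i\le1$.

Let $S_x=\{s=0\}$ be the member of $|N|$ through $x$. The mutation of $\cO_x$ through $\cO(N)$ is $\cI_x(N)[1]$. Since $\rH^\bullet(\cI_x(N))=\kk s$, the further mutation through $\cO$ is $\cJ[1]$, where
\begin{equation}
\label{eq:j}
0\to\cJ\to\cO_{S_x}(N)\to\cO_x\to0 .
\end{equation}
A second section of $\cO(N)$ gives an exact sequence $0\to\cJ\to\cJ(N)\to\cO_L(-2)\to0$. The sheaf $\cJ$ is acyclic, so $\rH^\bullet(\cJ(N))=\kk[-1]$. Therefore $\bL_\cE(\cO_x)=\cF[1]$ for an extension
\begin{equation*}
0\to\cJ\to\cF\to\cO(-N)\to0 .
\end{equation*}
As $\Ext^{\le2}(\cO_x,\cO(-N))=0$, we have $\Ext^i(\cO_x,\cF[1])=\Ext^i(\cO_x,\cJ[1])$ for $i\le1$.

Now apply $\Ext^\bullet(\cO_x,-)$ to~\eqref{eq:j}. We have $\Ext^{\le1}(\cO_x,\cO_{S_x})=0$, so it remains to check that
\begin{equation*}
\Ext^2(\cO_x,\cO_{S_x})\to\Ext^2(\cO_x,\cO_x)
\end{equation*}
is injective. Since $\cO_x^\vee\cong\cO_x[-3]$, this is the map $\kk=\Tor_1(\cO_x,\cO_{S_x})\to\Tor_1(\cO_x,\cO_x)=\mathfrak{m}_x/\mathfrak{m}_x^2$. It sends the generator to $ds$, which is nonzero because $x\in X^\circ$.
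\end{proof}

\begin{proposition}
\label{prop:injective}
If $d\le2$, the map $\kappa_\cR\colon\Theta_{B,o}\to\HH^2(\cR_o)$ is injective.
\end{proposition}

\begin{proof}
Let $\kappa_\cR(v)=0$, and let $X^\circ_v\subset X_v$ be the first-order deformations of $X^\circ\subset X$ given by $v$. Since $\cR$ is smooth, the kernel of the projection onto $\cR$ in~\eqref{eq:family} is a family of objects of $\cR$ parameterized by $\hcX$. Restrict it to $X_v^\circ$. By Proposition~\ref{prop:family}\ref{it:fam-central} its member at $x$ is $\cG_x$, and its Kodaira--Spencer map at $x$ is the map of Lemma~\ref{lem:points} for $i=1$. So $X_v^\circ$ is a trivial deformation by Lemma~\ref{lem:retraction}.

The members of $|N|$ are reduced by Lemma~\ref{lem:pencil}. Together with generic smoothness, this shows that $X\setminus X^\circ$ has codimension at least $2$. Since $X$ is normal, $\cO_{X_v}$ is the underived direct image of $\cO_{X_v^\circ}$. Hence $X_v$ is trivial as well, and $v=0$ by miniversality.
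\end{proof}

\begin{lemma}
\label{lem:gluing}
If $d\le2$, the kernel of the restriction map $\HH^2(\cR_o)\to\HH^2(\bcA_o)$ along $\bR_\cO$ has dimension at most $2d-2$.
\end{lemma}

\begin{proof}
The functor in Proposition~\ref{prop:family}\ref{it:fam-central} identifies $\cR_o$ with
\begin{equation*}
{}^\perp\cO(-N)\cap\langle\cO,\cO(N)\rangle^\perp
=\langle\cO,\cO(N),\cO(H)\rangle^\perp
=\langle\cO,\cO(H),\cO_E(H)\rangle^\perp ,
\end{equation*}
where the first equality is Serre duality. By~\eqref{eq:blowup} this category is $\langle Q,\sigma^*\cB_\hY\rangle$, with the exceptional object $Q=\cO_E(H+F)\otimes\omega_\tY=\cO_E(E+F-H)$. Let $G\in\cB_\hY$ be the object such that $\Ext^\bullet(Q,\sigma^*(-))\cong\Ext^\bullet(G,-)$ on $\cB_\hY$. The long exact sequence for Hochschild cohomology of a gluing~\cite[Theorem~7.7]{K09b} contains the segment
\begin{equation*}
\Ext^1(G,G)\to\HH^2(\cR_o)\to\HH^2(\cB_\hY).
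\end{equation*}
It remains to compute the first term.

The left adjoint of $\sigma^*$ is $\sigma_*(-\otimes\cO(E))$, and $\sigma_*\cO_E(2E)\cong\det\cN_C[-1]$. By~\eqref{eq:normal} this adjoint takes $Q$ to $\cO_C(d-2)[-1]$. Thus
\begin{equation*}
G\cong\bL_\cO\bL_{\cO(H)}\big(\cO_C(d-2)\big)[-1].
\end{equation*}
If $d=1$, then $G\cong\cO_C(-1)[-1]$ and $\Ext^1(G,G)=\rH^0(\cN_C)$. If $d=2$, then $G\cong\cI_C$. In this case $\cHom(\cI_C,\cI_C)=\cO_\hY$ has no higher cohomology and $\cExt^1(\cI_C,\cI_C)=\cN_C$, so again $\Ext^1(G,G)=\rH^0(\cN_C)$. This space has dimension $2d-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Parts~\ref{it:open} and~\ref{it:closed} were proved in Section~\ref{sec:family}. Part~\ref{it:versal} follows from part~\ref{it:ks} and Proposition~\ref{prop:versal}, so we prove~\ref{it:ks}.

By part~\ref{it:closed} and Lemmas~\ref{lem:blowdown} and~\ref{lem:restriction}, the subspace $\kappa_\bcA(\Theta_{D,o})$ is the image of $\eta$. For $d\ge3$ we conclude by Proposition~\ref{prop:bound}.

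Let $d\le2$ and set $n=h^1(\Theta_\hY)$. The first arrow in~\eqref{eq:tangent} vanishes. Indeed, for $d=1$ its target is zero. For $d=2$ its source is zero: the branch quartic is nodal, hence birational to a K3 surface, so $Y$ has finitely many automorphisms. Now~\eqref{eq:td} and~\eqref{eq:tangent} give
\begin{equation*}
\dim B=n+(2d-2)+1 .
\end{equation*}
By Lemma~\ref{lem:restriction} we have $\kappa_\bcA=\res\circ\kappa_\cR$. So Proposition~\ref{prop:injective} and Lemma~\ref{lem:gluing} imply
\begin{equation}
\label{eq:kernel}
\dim\Ker\kappa_\bcA\le2d-2 ,
\end{equation}
and the rank of $\kappa_\bcA$ is at least $n+1$. On the other hand, $\dim\HH^2(\cB_\hY)\le n+1$ by Proposition~\ref{prop:bound}. Hence $\kappa_\bcA$ is surjective and its target has dimension $n+1$. The image of $\eta$ has dimension at most $n$ and codimension at most $1$, so it is a hyperplane.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:isotrivial}}]
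By Theorem~\ref{thm:main}\ref{it:ks}, the kernel of $\kappa_\bcA$ is contained in $\Theta_{D,o}$ exactly when $d\le2$. By the last part of Proposition~\ref{prop:versal}, this kernel consists of the tangent vectors of curves along which $\bcA$ is constant.
\end{proof}

\section{The image of the period map}
\label{sec:image}

Throughout this section $m=0$. We first treat deformations at smooth prime Fano threefolds; compare~\cite{JLLZb}.

\begin{lemma}
\label{lem:smooth-x}
Let $Z$ be a smooth cubic section of $\Gr(2,4)$ or a smooth complete intersection of type $(1,1,2)$ in $\Gr(2,5)$, and let $\cU$ be the tautological bundle. Then $\HH^2(Z)=\rH^1(Z,\Theta_Z)$, the map $\eta\colon\rH^1(Z,\Theta_Z)\to\HH^2(\cA_Z)$ is surjective, and $\HH^0(\cA_Z)=\kk$.
\end{lemma}

\begin{proof}
We have $\cU\otimes\omega_Z^{-1}\cong\cU^\vee$, so a mutation identifies $\cA_Z$ with $\langle\cU,\cO\rangle^\perp$, compatibly with deformations. We apply Lemma~\ref{lem:hh} with $\cV=\cU$, using the Koszul resolution of $Z$ and Bott's theorem.

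On $\Gr(2,4)$ the bundle $\cU^\vee(-3)$ is acyclic and $\mathrm{Sym}^2\cU^\vee(-3)$ has cohomology only in degree $2$. On $\Gr(2,5)$ the bundles $\cU^\vee(-i)$ and $\mathrm{Sym}^2\cU^\vee(-i)$ are acyclic for $1\le i\le4$. Line bundles have no intermediate cohomology. It follows that $\cU^\vee\vert_Z$ has no higher cohomology and that $\mu$ is surjective.

In the same way, $h^0(\Omega_{\Gr}(1)\vert_Z)$ is zero in the first case and at most $2$ in the second. The twisted conormal bundle $\cN_Z^\vee(1)$ has $h^0=0$ and $h^0=2$ respectively, and $h^1=0$. So the conormal sequence gives $\rH^0(\wedge^2\Theta_Z)=\rH^0(\Omega_Z(1))=0$. We conclude by Lemmas~\ref{lem:hkr} and~\ref{lem:hh}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:never}}]
We may assume $\kk=\mathbb{C}$. We write $Z$ for the smooth threefold in the statement, and keep $X$ for the $1$-nodal threefold of Proposition~\ref{prop:bridge}. Call a class in $\HH^2$ of a category {\sf inert} if its cap product $\HH_1\to\HH_{-1}$ is zero. If a subcategory is the orthogonal to an exceptional collection, then its embedding is bijective on $\HH_{\pm1}$. By the projection formula, a class is then inert if and only if its restriction is.

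By~\cite[Proposition~4.2]{KS} and its proof, $Z$ is a cubic section of $\Gr(2,4)$ with the tautological bundle. So every class in $\HH^2(\cA_Z)$ is restricted from $\HH^2(Z)=\rH^1(\Theta_Z)$, by Lemma~\ref{lem:smooth-x}. By~\cite{CRV} the cap product on $Z$ is identified with the contraction
\begin{equation*}
\rH^1(\Theta_Z)\to\Hom\big(\rH^1(\Omega^2_Z),\rH^2(\Omega^1_Z)\big).
\end{equation*}
This map is injective by the infinitesimal Torelli theorem for smooth three-dimensional complete intersections in projective space~\cite[Theorem~3.1]{Fl}. Thus $\cA_Z$ has no nonzero inert classes. We will find one for $\cB_\hY$.

Let $\iota$ be the involution of the double cover $Y\to\PP(1,1,1,2)$. It acts on $\tY=\Bl_{y_0}(Y)$ and on $X=\hX$. It preserves $N$, and hence the category $\cR_o\simeq{}^\perp\cE$. The quotient $\tY/\iota$ is the blowup of $\PP(1,1,1,2)$ at a smooth point, which has no odd rational cohomology. So $\iota$ acts by $-1$ on $\rH^3(\tY,\mathbb{C})$, and therefore on $\HH_{\pm1}(\cR_o)=\HH_{\pm1}(\tY)$.

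Next, $\iota$ preserves each member of $|N|$, so we can linearize $\cO(N)$ to make $\iota$ trivial on $W=\rH^0(\cO(N))$. On the other hand, $\iota$ acts nontrivially on $L$, which is the normalization of a Weierstrass cubic. So it has determinant $-1$ on the two-dimensional space $W'=\rH^0(L,\cO(-N))$. The cotangent space of $X$ at $x_0$ is $\rH^0(\cN_L^\vee)=W\otimes W'$, and the equation of the tangent cone spans $\det W\otimes\det W'$. Hence $\iota$ acts by $-1$ on $\cExt^1(\Omega_X,\cO_X)$, which is dual to this line. By~\eqref{eq:namikawa} there is a nonzero vector $v\in\Theta_{B,o}=\Ext^1(\Omega_X,\cO_X)$ with $\iota(v)=-v$.

The map $\kappa_\cR$ is $\iota$-equivariant, because $\cR_v$ consists of all perfect complexes on $X_v$ whose restriction to $X$ lies in $\cR_o$. So $\xi=\kappa_\cR(v)$ is anti-invariant. For $a\in\HH_1(\cR_o)$ the class $\xi\cap a\in\HH_{-1}(\cR_o)$ is then invariant, hence zero. Thus $\xi$ is inert, and so is its restriction $\kappa_\bcA(v)\in\HH^2(\cB_\hY)$. This restriction is nonzero by~\eqref{eq:kernel}.
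\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:image}}]
\ref{it:im-open}
Let $t\in T_d$. Since \'etale morphisms are open, it suffices to prove the second statement near $t$. If $\cC_t$ is of type $\mathsf{Y}_d$, we apply Theorem~\ref{thm:main}. This covers all cases with $d\ge3$, because then every category of type $\mathsf{X}_{2d+2}$ is also of type $\mathsf{Y}_d$, see~\cite[\S4]{K09}.

Let $d\le2$ and $\cC_t\simeq\cA_Z$ with $Z$ smooth. We may assume that $Z$ is as in Lemma~\ref{lem:smooth-x}. For $d=1$ this was noted above. For $d=2$, the residual category of a special Gushel--Mukai threefold is equivalent to that of an ordinary one, by~\cite[Lemma~3.8]{KPe18} and~\cite[Theorem~1.6]{KPe23}. The miniversal deformation of $Z$ has a smooth base, and $\cU$ extends to it. By Lemma~\ref{lem:smooth-x}, Proposition~\ref{prop:versal} applies to the resulting family of residual categories.

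\ref{it:im-div}
The two types are disjoint, by~\cite{Zh,BP} for $d=2$ and by Theorem~\ref{thm:never} for $d=1$. So near a point of type $\mathsf{Y}_d$ the locus in question is $h^{-1}(D)$, and near any other point of $T_d$ it is empty.

\ref{it:im-closed}
We first find nonzero objects $\cF,\cF'\in\cB_\hY$ with $\Ext^\bullet(\cF,\cF')=0$. Let $\ell_1,\ell_2$ be disjoint lines on a smooth surface $S\in|H|$. The line bundles $\cO_S(\pm(\ell_1-\ell_2))$ are acyclic, so $\cF=\cO_S(\ell_1-\ell_2)$ lies in $\cB_\hY$ by Serre duality on $S$. Choose a point $y\notin S$ on another smooth member of $|H|$, and let $\cF'$ be the image of $\cO_y$ under the right adjoint of the embedding of $\cB_\hY$. Then $\Ext^\bullet(\cF,\cF')=\Ext^\bullet(\cF,\cO_y)=0$. The analogous sheaf on the second surface maps nontrivially to $\cO_y$, so $\cF'\ne0$.

Write $\cB_\hY=\Dp(\Lambda)$ for a smooth and proper dg algebra $\Lambda$. Then $M=\cF^\vee\otimes_\kk\cF'$ is a nonzero perfect $\Lambda$-bimodule with $M\otimes_\Lambda M=0$. Let $R$ be the derived tensor algebra over $\Lambda[u]$ of the bimodule
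\begin{equation*}
M'=\Cone\big(M[u]\xrightarrow{\ u\ }M[u]\big)^{\oplus r},
\end{equation*}
where $u$ is the coordinate on $\mathbb{A}^1$. Higher tensor powers of $M'$ vanish, so $R\simeq\Lambda[u]\oplus M'$ is proper over $\kk[u]$. It is smooth by the standard triangle
\begin{equation*}
R\otimes_{\Lambda[u]}M'\otimes_{\Lambda[u]}R\to R\otimes_{\Lambda[u]}R\to R .
\end{equation*}
So $\cC=\Dp(R)$ is a family of categories over $\mathbb{A}^1$, and its fibers over $u\ne0$ are equivalent to $\cB_\hY$.

At the origin we have $R_0\simeq\Lambda\oplus M'_0$ with $M'_0=(M\oplus M[1])^{\oplus r}$. The triangle gives an exact sequence
\begin{equation*}
\Ext^{-1}(\Lambda,R_0)\to\Ext^{-1}(M'_0,R_0)\to\HH^0(R_0),
\end{equation*}
with $\Ext$ taken in $\Lambda$-bimodules. The dimension of the first term grows at most linearly in $r$, while that of the second is at least $r^2$. So $\HH^0(\cC_0)\ne\kk$ for large $r$. All categories of the two types have $\HH^0=\kk$, by Lemmas~\ref{lem:hh} and~\ref{lem:smooth-x} and the reductions in~\ref{it:im-open}. Hence $0\notin T_d$.
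\end{proof}

\appendix

\section{Deformations of categories}
\label{sec:app}

This appendix defines the Kodaira--Spencer map and proves the facts about it that were used above. We rely on the following results of To\"en and Vaqui\'e~\cite[\S3]{TV}. The objects of a family of categories over an affine scheme form a locally geometric derived stack, locally of finite presentation over the base, whose relative tangent complex at $\cF$ is $\mathrm{RHom}(\cF,\cF)[1]$. The objects with $\Ext^{<0}(\cF,\cF)=0$ and $\Hom(\cF,\cF)=\kk$ have a moduli space, which is an algebraic space locally of finite type with tangent spaces $\Ext^1(\cF,\cF)$.

An object of a family that vanishes at a point vanishes nearby, because its endomorphism complex is perfect. Applying this to the cones of the unit and counit, we see that a functor between families which is an equivalence at a point is an equivalence nearby.

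Let $\cC$ be a family over $(T,t)$. A vector $v\in\Theta_{T,t}$ gives a family $\cC_v$ over $\kk[\varepsilon]/\varepsilon^2$. We define
\begin{equation*}
\kappa_\cC(v)\in\Ext^2(\mathrm{id},\mathrm{id})=\HH^2(\cC_t)
\end{equation*}
as the obstruction to lifting the identity functor of $\cC_t$ to an object of the functor category $\cC_t^{\mathrm{op}}\otimes_\kk\cC_v$. This is a connecting homomorphism for tangent complexes, so it is linear in $v$. If $\kappa_\cC(v)=0$, then $\cC_v$ is a trivial deformation.

\begin{lemma}
\label{lem:restriction}
If $\Psi\colon\cC\to\cC'$ is a fully faithful $T$-linear functor, then $\kappa_\cC=\res\circ\kappa_{\cC'}$, where $\res$ is the restriction map $\HH^2(\cC'_t)\to\Ext^2(\Psi_t,\Psi_t)\cong\HH^2(\cC_t)$.
\end{lemma}

\begin{proof}
Obstruction classes are preserved by linear functors. Composition with $\Psi_v$ and with $\Psi_t$ gives functors
\begin{equation*}
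\cC_t^{\mathrm{op}}\otimes\cC_v\longrightarrow\cC_t^{\mathrm{op}}\otimes\cC'_v\longleftarrow(\cC'_t)^{\mathrm{op}}\otimes\cC'_v ,
\end{equation*}
and on closed fibers both take the identity to $\Psi_t$. So both $\kappa_\cC(v)$ and $\kappa_{\cC'}(v)$ map to the obstruction to lifting $\Psi_t$.
\end{proof}

\begin{proposition}
\label{prop:versal}
Let $\cA$ be a family of categories over a smooth pointed variety $(B,o)$ such that $\kappa_\cA$ is surjective at $o$, and let $\cC$ be a family over $(T,t)$. After shrinking $T$, any equivalence $\phi\colon\cC_t\to\cA_o$ extends to an equivalence $\cC\simeq h^*\cA$ for some morphism $h\colon(T,t)\to(B,o)$.

Moreover, every $v\in\Ker\kappa_\cA$ is the image of a tangent vector under a morphism from a smooth pointed curve to $(B,o)$ along which $\cA$ is constant.
\end{proposition}

\begin{proof}
We may assume that $T$ and $B$ are affine. Let $\fM\to T\times B$ be the derived stack of objects of the functor category $\cC^{\mathrm{op}}\otimes_\kk\cA$, so that $\phi$ is a point of $\fM$. The tangent triangle of $\fM\to T\times B\to T$ at $\phi$ gives an exact sequence
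\begin{equation*}
\Theta_{B,o}\xrightarrow{\ \kappa_\cA\ }\HH^2(\cA_o)\to\rH^1(\mathbb{T}_{\fM/T,\phi})\to0 ,
\end{equation*}
where we identified $\Ext^2(\phi,\phi)$ with $\HH^2(\cA_o)$. So the third term vanishes. It is the obstruction space for lifting points of $\fM$ over $T$ along small extensions of local Artinian rings.

Choose a smooth chart $M$ of the classical truncation of $\fM$, with a point $p$ over $\phi$. By the infinitesimal criterion, $M\to T$ is smooth at $p$. So after shrinking $T$ it has a section through $p$. This section gives a morphism $h$ and a functor $\cC\to h^*\cA$ extending $\phi$, which is an equivalence near $t$.

For the last claim take $T=\Spec\kk$ and $\phi=\mathrm{id}$. Then $M$ is smooth at $p$, and the pullback of $\cA$ to $M$ is constant near $p$. Any $v\in\Ker\kappa_\cA$ lifts to a tangent vector of $M$ at $p$, and we take a smooth curve in $M$ tangent to it.
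\end{proof}

\begin{lemma}
\label{lem:retraction}
Let $\cC_v$ be as above, let $U_v$ be a first-order deformation of a smooth algebraic space $U$, and let $\cG$ be an object of the base change of $\cC_v$ to $U_v$. Assume that for all $x\in U$
\begin{equation*}
\Ext^{<0}(\cG_x,\cG_x)=0,\qquad\Hom(\cG_x,\cG_x)=\kk,\qquad\Theta_{U,x}\xrightarrow{\ \sim\ }\Ext^1(\cG_x,\cG_x).
\end{equation*}
If $\kappa_\cC(v)=0$, then $U_v$ is a trivial deformation.
\end{lemma}

\begin{proof}
Let $M$ be the moduli space of objects of $\cC_t$ that satisfy the first two conditions. The morphism $U\to M$ given by $\cG\vert_U$ has a smooth source and is bijective on tangent spaces, so it is \'etale. A trivialization of $\cC_v$ turns $\cG$ into a family of objects of $\cC_t$ parameterized by $U_v$, and so extends this morphism to $U_v\to M$. By \'etaleness the extension lifts to a retraction $U_v\to U$. Since $U_v$ is flat over $\kk[\varepsilon]/\varepsilon^2$, the retraction trivializes it.
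\end{proof}

The last statement is well known for projective varieties. We include a proof that covers algebraic spaces.

\begin{lemma}
\label{lem:hkr}
Let $Z$ be a smooth proper algebraic space with $\rH^2(Z,\cO_Z)=0$, and let $\kappa_Z$ be the Kodaira--Spencer map of the category of perfect complexes on its universal first-order deformation. There is an exact sequence
\begin{equation*}
0\to\rH^1(Z,\Theta_Z)\xrightarrow{\ \kappa_Z\ }\HH^2(Z)\to\rH^0(Z,\wedge^2\Theta_Z).
\end{equation*}
\end{lemma}

\begin{proof}
We have $\cExt^i(\cO_\Delta,\cO_\Delta)=\wedge^i\Theta_Z$. The last arrow is the edge map of the local-to-global spectral sequence, so its kernel has dimension at most $h^1(\Theta_Z)$. The map $\kappa_Z$ is injective by Lemma~\ref{lem:retraction}, applied to the family of structure sheaves of points. The value at $z\in Z$ of the bivector field attached to $\kappa_Z(v)$ is the obstruction in $\Ext^2(\cO_z,\cO_z)$ to lifting $\cO_z$. It vanishes because $Z_v$ is smooth over its base. So the image of $\kappa_Z$ lies in the kernel, and equals it for dimension reasons.
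\end{proof}

\end{document}
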